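# Measure data and optimal free boundary regularity for the space-fractional Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-phase Stefan problem with Caputo flux of order $\alpha\in(0,1)$. We prove existence, uniqueness and an $L^1$ contraction when the initial temperature is any finite nonnegative measure and the initial liquid interval may be degenerate. For positive times the free boundary has exactly $1+\frac{\alpha}{1+\alpha}$ more derivatives than the flux prescribed at the fixed wall, and it is analytic exactly where that flux is analytic. For an insulated wall it is therefore always analytic. We also settle the questions of uniqueness and optimal regularity for the problem with no initial liquid, left open by Roscani, Ryszewska and Venturato.

## 1. Introduction and results

Fix $\alpha\in(0,1)$ and an arbitrary $T<\infty$, and put
$$\beta=1+\alpha,\qquad \theta=\frac{\alpha}{1+\alpha}\in\Big(0,\frac12\Big).$$
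For $\nu>0$ let $k_\nu(x)=x^{\nu-1}/\Gamma(\nu)$ for $x>0$, extended by zero to $x<0$. Write $I^\nu f=k_\nu*f$, and let $D^\alpha f=\partial_xI^{1-\alpha}(f-f(0))$ be the Caputo derivative. We consider
$$
\begin{cases}
u_t=\partial_xD^\alpha u, & 0<x<s(t),\\
-D^\alpha u(0^+,t)=h(t),\quad u(s(t),t)=0,\\
\dot s(t)=-D^\alpha u(s(t),t),\\
s(0)=b,\quad u(\cdot,0)=\mu .
\end{cases}\tag{1}
$$

### Known results

Ryszewska [1] treats the insulated wall, $h=0$, written there as $u_x(0,t)=0$. She proves existence and uniqueness of a classical solution with Lipschitz free boundary, assuming $b>0$ and $\mu=u_0\,dx$ with
$$u_0\in H^{1+\alpha}(0,b),\qquad u_0'\in{}_0H^\alpha(0,b),\qquad 0\le u_0\le C(b-x).$$

Roscani, Ryszewska and Venturato [3] extend this to $0\le h\in W^{1,\infty}$, again for $b>0$ and regular $u_0$. For $b=0$ they construct a subsequential "limit solution" with Lipschitz free boundary, and they state its uniqueness and optimal regularity as open problems.

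Explicit self-similar solutions were found in [5]. A Dirichlet condition at the wall, which we do not consider, is treated in [4] for $\alpha>1/2$. The recent survey [6] presents [1, 3, 4] as the existence theory for this problem. To my knowledge, no previous result covers rough data or, apart from the explicit solutions, controls more than one derivative of $s$.

### Solutions

We call $(b,\mu,h)$ *admissible* if:

- $b\ge0$ and $\mu$ is a finite nonnegative measure on $[0,b]$;
- $0\le h\in L^1(0,T)$, and $h$ is bounded on $[\varepsilon,T]$ for every $\varepsilon>0$;
- $m(t):=b+\|\mu\|+\int_0^th$ is positive for $t>0$.

The last condition only excludes an initial period during which nothing happens.

Let $\sigma$ be positive, continuous and nondecreasing on a time interval, and let $Q_\sigma=\{(x,t):0\le x\le\sigma(t)\}$. A continuous function $z$ on $Q_\sigma$ is *caloric with flux $g$* if
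$$I^\beta z(x,t_2)-I^\beta z(x,t_1)=\int_{t_1}^{t_2}\big[z(x,t)-z(0,t)+g(t)k_\beta(x)\big]dt\tag{2}$$
whenever $t_1<t_2$ and $0\le x\le\sigma(t_1)$. This is the integrated form of $z_t=\partial_xD^\alpha z$ with $-D^\alpha z(0^+,t)=g$.

**Definition.** A *solution* of (1) is a pair $(u,s)$ with the following properties.

- $s\in C[0,T]$ is nondecreasing, $s(0)=b$, and $s>0$ on $(0,T]$.
- $u\ge0$ is caloric with flux $h$ on $Q_s$ for $0<t\le T$, and $u(s(t),t)=0$. We extend $u$ by zero to $x>s(t)$.
- As $t\to0$, $u(\cdot,t)\,dx\to\mu$ against continuous functions on $[0,\infty)$.
- The energy balance holds:
$$s(t)+\int_0^{s(t)}u(x,t)\,dx=m(t).\tag{3}$$

No differentiability is assumed. Integrating the equation shows that the solutions constructed in [1, 3] for $b>0$ are solutions in this sense.

### New results

**Theorem A (well-posedness).** For all admissible data, (1) has exactly one solution. Moreover:

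1. $s\in C^1(0,T]$, the Stefan condition holds for every $t>0$, and $\dot s(t)>0$ whenever $m(t)>b$.
2. Any two solutions satisfy
$$\|(u_1-u_2)^+(t)\|_{L^1}+(s_1-s_2)^+(t)\le\|(\mu_1-\mu_2)^+\|+(b_1-b_2)^++\int_0^t(h_1-h_2)^+.\tag{4}$$
3. The functions $u_x$, $u_t$ and $\partial_xD^\alpha u$ are continuous on $\{0<x\le s(t),\ 0<t<T\}$, and the equation holds pointwise. On open time intervals where $h$ is Lipschitz, $u_t$ and $D^\alpha u$ are continuous up to $x=0$ and the flux condition holds pointwise.

For an open interval $J$ let $\Lambda^0(J)=L^\infty_{\rm loc}(J)$. For $\rho=n+\delta$ with $n\ge0$ an integer and $0<\delta\le1$, let $\Lambda^\rho(J)=C^{n,\delta}_{\rm loc}(J)$. Fluxes that agree almost everywhere are identified.

**Theorem B (optimal regularity).** Let $(u,s)$ be a solution and $J\subset(0,T)$ an open interval.

1. If $h\in\Lambda^\gamma(J)$ with $\gamma\ge0$ and $\gamma+\theta\notin\mathbb N$, then $s\in\Lambda^{1+\theta+\gamma}(J)$. In particular, $s$ always belongs to $C^{1,\theta}_{\rm loc}(0,T)$.
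2. If $s\in\Lambda^{1+\theta+\gamma}(J)$ with $\gamma>0$ and $\gamma\notin\mathbb N$, then $h\in\Lambda^\gamma(J)$.
3. The function $s$ is real analytic on $J$ if and only if $h$ is. In that case $u(0,\cdot)$ is analytic on $J$ and
$$u(x,t)=\sum_{n\ge0}\Big[\partial_t^nu(0,t)\,k_{n\beta+1}(x)-h^{(n)}(t)\,k_{(n+1)\beta}(x)\Big]\tag{5}$$
for $0\le x\le s(t)$ and $t\in J$. The series continues $u$ analytically across the free boundary to all $x>0$.

Thus the problem of [1] is uniquely solvable for every finite nonnegative measure, its free boundary is analytic for $t>0$, and its temperature is an entire function of $x^{1+\alpha}$. In particular, $u_x(0,t)=0$ holds classically.

**Theorem C (no initial liquid).** Let $(0,0,h)$ be admissible with $h\in W^{1,\infty}(0,T)$. Then
$$s\in C^{1,\alpha}[0,T]\cap C^{2,\theta}_{\rm loc}(0,T],\qquad \dot s(0)=h(0),$$
and, as $t\to0$,
$$s(t)=\int_0^th-\frac{\alpha\,h(0)^{2+\alpha}}{\Gamma(2+\alpha)}\,t^{1+\alpha}+o(t^{1+\alpha}).\tag{6}$$
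Neither Hölder exponent can be improved in this class of fluxes.

By (4), the solutions with data $(b,u_0,h)$ converge to the solution of Theorem C as $b+\|u_0\|_{L^1}\to0$. Hence the limit solution of [3] is unique and classical, and Theorem C gives its optimal regularity.

Theorem B(2) is a nonlocal effect. For the heat equation the front is $C^\infty$ even for nonsmooth boundary data [11], and analytic for analytic data [12]. A related failure of smoothing, for a parabolic problem with a nonlocal free boundary condition, was found in [13].

**Method.** The proofs rest on an $L^1$ inequality for merely continuous caloric functions and on sharp sup-norm resolvent estimates. These reduce (1) to a Volterra equation with weakly singular kernels. The Mittag-Leffler formula for the resolvent is used in an $L^2$ setting in [2, 4]. The barrier $\psi_L$ and the Schauder scheme for regular data follow [1, 3].

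## 2. An $L^1$ inequality

If $w\in C[0,L]$ is $C^1$ near $x\in(0,L]$, Marchaud's formula gives
$$\Gamma(1-\alpha)D^\alpha w(x)=\frac{w(x)-w(0)}{x^\alpha}+\alpha\int_0^x\frac{w(x)-w(y)}{(x-y)^\beta}\,dy.\tag{7}$$
So if $w\ge0$ and $w(L)=0$, then $D^\alpha w(L)\le0$, with equality only for $w\equiv0$.

**Lemma 1.** Let $z$ be caloric on $Q_\sigma$ for $t_1\le t\le t_2$, with bounded flux $g$, and suppose $z(\sigma(t),t)\le0$. Then
$$\int_0^{\sigma(t_2)}z^+(x,t_2)\,dx\le\int_0^{\sigma(t_1)}z^+(x,t_1)\,dx+\int_{t_1}^{t_2}g^+.$$
In particular, $z\le0$ if also $z(\cdot,t_1)\le0$ and $g\le0$.

*Proof.* Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $0\le j'\le1$.

*Step 1.* Choose $p\le2$ with $\frac2{2-\alpha}<p<\frac1{1-\alpha}$. By Young's inequality, $I^{1-\alpha}:L^p(0,L)\to L^{p'}(0,L)$ is bounded. Hence
$$B(w)=\int_0^Lj''(w)\,w'\,I^{1-\alpha}w'\,dx$$
is continuous on $W^{1,p}(0,L)$. We claim that $B(w)\ge0$ if $w(L)\le0$.

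By density we may take $w$ smooth. Then $D^\alpha w$ is absolutely continuous and vanishes at $0$. Integration by parts gives (see [7, Proposition 2.1])
$$\partial_xD^\alpha w(x)=\frac{\alpha\beta}{\Gamma(1-\alpha)}\int_0^\infty\big[w((x-r)^+)-w(x)+rw'(x)\big]\frac{dr}{r^{2+\alpha}}.$$
As in [8], convexity yields $j'(w)\partial_xD^\alpha w\le\partial_xD^\alpha j(w)$. Integrating and using (7) proves the claim:
$$-B(w)=\int_0^Lj'(w)\,\partial_xD^\alpha w\,dx\le D^\alpha[j(w)](L)\le0.$$

Now let $w=c-g_0k_\beta+I^\beta f$, with $c,g_0\in\mathbb R$, $f$ continuous and $w(L)\le0$. Then $w'=-g_0k_\alpha+I^\alpha f\in L^p$ and $D^\alpha w=-g_0+I^1f$. Therefore
$$\int_0^Lj'(w)f\,dx=g_0\,j'(w(0))-B(w)\le g_0^+.\tag{8}$$

*Step 2.* For $x\le\sigma(t)$ and $t\le t_2-\varepsilon$, put $z_\varepsilon(x,t)=\varepsilon^{-1}\int_t^{t+\varepsilon}z(x,r)\,dr$, and define $g_\varepsilon$ in the same way. By (2),
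$$z_\varepsilon=z_\varepsilon(0,t)-g_\varepsilon k_\beta+I^\beta\partial_tz_\varepsilon .$$
Fix $\delta>0$. For small $\varepsilon$, uniform continuity gives $z_\varepsilon<\delta$ near the curve $x=\sigma(t)$. So $j(z_\varepsilon-\delta)$, extended by zero, is $C^1$ in $t$, and (8) gives
$$\frac d{dt}\int j(z_\varepsilon-\delta)\,dx\le g_\varepsilon^+.$$
Integrate in time. Then let $\varepsilon\to0$, $\delta\to0$ and $j(r)\to r^+$. ∎

Constants are caloric with flux $0$, and
$$\psi_L(x)=k_\beta(L)-k_\beta(x)$$
is caloric with flux $1$. By concavity, $k_\alpha(L)(L-x)\le\psi_L(x)\le k_\alpha(x)(L-x)$ for $0<x\le L$.

**Lemma 2.** Let $u$ be caloric on $Q_s$ for $t_1\le t\le t_2$, with flux $0\le h\le M$. Suppose $u(s(t),t)=0$ and $0\le u(\cdot,t_1)\le M\psi_{s(t_1)}$. Then $0\le u(\cdot,t)\le M\psi_{s(t)}$ on $[0,s(t)]$, and
$$\ell(t)=\int_{t_1}^th-\int_0^{s(t)}u(x,t)\,dx$$
is nondecreasing and $M$-Lipschitz.

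*Proof.* For the pointwise bounds at time $t$, apply Lemma 1 on $[t_1,t]$ to $-u$ and to $u-M\psi_{s(t)}$. Applied to $u$, it shows that $\ell$ is nondecreasing.

For $t<t'$, apply it to $M\psi_{s(t)}-u$ on the rectangle $[0,s(t)]\times[t,t']$. This function is initially nonnegative, so
$$\int_0^{s(t)}\big[u(x,t)-u(x,t')\big]dx\le\int_t^{t'}(M-h).$$
Since $u\ge0$, it follows that $\ell(t')-\ell(t)\le M(t'-t)$. ∎

## 3. The linear problem

### Kernels

Fix $\phi\in(\pi/2,\beta\pi/2)$ and let $\Sigma_R=\{\lambda:|\lambda|\ge R,\ |\arg\lambda|\le\phi\}$. Suppose a Banach-valued function $\hat K$ is holomorphic near some $\Sigma_R$ and satisfies $\|\hat K(\lambda)\|\le C|\lambda|^{-\nu}$ on $\Sigma_R$, where $\nu>0$. We then call
$$K(\tau)=\frac1{2\pi i}\int_{\partial\Sigma_R}e^{\lambda\tau}\hat K(\lambda)\,d\lambda$$
a *kernel of gain $\nu$*, with *symbol* $\hat K$.

As in the construction of analytic semigroups [10, §2.1], $K$ is holomorphic for $|\arg\tau|<\phi-\pi/2$ and has Laplace transform $\hat K$. Replacing $R$ by $\max(R,1/|\tau|)$ in the contour gives
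$$\|K(\tau)\|\le C|\tau|^{\nu-1}e^{C|\tau|}$$
in every smaller sector. Products of symbols correspond to convolutions of kernels.

### The resolvent

Let $X=C[0,1]$, $X_0=\{v\in X:v(1)=0\}$ and $\Theta v(y)=yv'(y)$. Put
$$Y=\{v\in X_0\cap C^1(0,1]:\Theta v\text{ extends to an element of }X\},\qquad\|v\|_Y=\|v\|_X+\|\Theta v\|_X.$$
For $v\in Y$ let $q(v)=-D^\alpha v(1)$. Treating $r\ge1/2$ and $r<1/2$ separately gives
$$|v(y)-v(ry)|\le4(1-r)\|v\|_Y\qquad(0\le r\le1).\tag{9}$$
With (7), this yields
$$|q(v)|\le C\|v\|_X^{1-\alpha}\|v\|_Y^\alpha.\tag{10}$$

Define $A$ on $D(A)=\{v=c+I^\beta f:c\in\mathbb C,\ f\in X,\ v(1)=0\}$ by $Av=f$. The domain contains all smooth functions that are constant near $0$ and vanish at $1$, so its closure is $X_0$.

With $E_{\beta,\nu}(\zeta)=\sum_{n\ge0}\zeta^n/\Gamma(n\beta+\nu)$, put
$$Z(x)=E_{\beta,1}(\lambda x^\beta),\qquad W(x)=x^\alpha E_{\beta,\beta}(\lambda x^\beta),$$
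and set $W(x)=0$ for $x<0$. The power series give
$$Z=1+\lambda I^\beta Z,\qquad W=k_\beta+\lambda I^\beta W,\qquad Z'=\lambda W.$$
The Volterra equation $v=c+I^\beta(\lambda v-f)$ therefore has the unique solution $v=cZ-W*f$. Thus, if $Z(1)\ne0$, the resolvent $\hat S(\lambda)=(\lambda-A)^{-1}$ has the continuous integral kernel
$$G_\lambda(x,y)=\frac{Z(x)W(1-y)}{Z(1)}-W(x-y).$$
Let $\hat P(\lambda)=G_\lambda(\cdot,0)$. Then
$$\lambda I^\beta\hat Sf-I^\beta f=\hat Sf-(\hat Sf)|_{x=0},\qquad\lambda I^\beta\hat P=\hat P-\hat P|_{x=0}+k_\beta.\tag{11}$$

**Lemma 3.** If $R$ is large, then for $\lambda\in\Sigma_R$ we have $Z(1)\neq0$ and:

(a) $\|\hat S\|_{X\to X}\le C|\lambda|^{-1}$;

(b) $\|\hat S\|_{X\to Y}+\|\hat P\|_Y+\sup|G_\lambda|\le C|\lambda|^{-\theta}$;

(c) $\|\hat P\|_{C[\delta,1]}\le C_\delta|\lambda|^{-1-\theta}$ for each $\delta>0$;

(d) $q(\hat P)=\lambda^{-\theta}/\Gamma(1-\alpha)+O(|\lambda|^{-1})$.

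*Proof.* We use the expansion [9, Theorem 1.3]
$$E_{\beta,\nu}(\zeta)=\beta^{-1}\zeta^{(1-\nu)/\beta}e^{\zeta^{1/\beta}}-\frac1{\zeta\,\Gamma(\nu-\beta)}+O(|\zeta|^{-2}),\qquad|\arg\zeta|\le\phi,\quad\zeta\to\infty.\tag{12}$$
Let $\kappa=\lambda^{1/\beta}$. Then $\operatorname{Re}\kappa\ge c|\kappa|$ and $\kappa^\alpha=\lambda^\theta$. Define $z_0,z_1,z_2$ by
$$Z=\beta^{-1}e^{\kappa x}+z_0,\qquad\kappa^\alpha W=\beta^{-1}e^{\kappa x}+z_1,\qquad\kappa^{\alpha-1}W'=\beta^{-1}e^{\kappa x}+z_2.$$
Thus $z_0'=\kappa z_1$ and $z_1'=\kappa z_2$. Use (12) with $\nu=1,\beta,\alpha$ for large $|\kappa x|$, noting that $1/\Gamma(0)=0$, and use the power series for bounded $|\kappa x|$. This gives
$$|z_0|+|z_1|\le C(1+|\kappa x|)^{-\beta},\qquad|z_2|\le C|\kappa x|^{\alpha-1}(1+|\kappa x|)^{-\beta}.$$
For large $R$ it follows that $|Z(1)|\ge c|e^\kappa|$ and $|Z|+|Z'/\kappa|\le C|Z(1)|$ on $[0,1]$.

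Put $\chi(y)=z_1(1-y)-z_0(1)e^{-\kappa y}$, so that $\kappa^\alpha W(1-y)=Z(1)e^{-\kappa y}+\chi(y)$. The growing exponentials in $G_\lambda$ cancel, leaving
$$\kappa^\alpha G_\lambda(x,y)=\frac{Z(x)}{Z(1)}\chi(y)+z_0(x)e^{-\kappa y}+\begin{cases}\beta^{-1}e^{\kappa(x-y)},&x\le y,\\-z_1(x-y),&x\ge y.\end{cases}$$
Each of the three terms is continuous, uniformly bounded, and has $L^1(dy)$ norm $O(|\kappa|^{-1})$. Its $x$-derivative has $L^1(dy)$ norm $O(1)$. This proves (a) and the bounds on $\hat S$ and $G_\lambda$ in (b).

At $y=0$ we have
$$\kappa^\alpha\hat P=\chi(0)\,Z/Z(1)+z_0-z_1,\qquad\chi(0)=O(|\lambda|^{-1}).$$
This gives (c). It also completes (b), because $|\kappa\chi(0)|$ and $|\kappa x|(|z_1|+|z_2|)$ are bounded.

Finally, $D^\alpha W=Z$ and $D^\alpha Z(1)=\lambda E_{\beta,2}(\lambda)$, so
$$q(\hat P)=Z(1)-\Big(1+\frac{\chi(0)}{Z(1)}\Big)\kappa E_{\beta,2}(\lambda).$$
By (12), $\kappa E_{\beta,2}(\lambda)=Z(1)-\kappa^{-\alpha}/\Gamma(1-\alpha)+O(|\lambda|^{-1})$. This proves (d). ∎

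Let $S(\tau)$, $P(\tau)$ and $p(\tau,x,y)$ be the kernels with symbols $\hat S$, $\hat P$ and $G_\lambda$. They have gain $\theta$ with values in $\mathcal L(X,Y)$, $Y$ and $C([0,1]^2)$ respectively. In addition, $S$ has gain $1$ in $\mathcal L(X)$, and $P$ has gain $1+\theta$ in $C[\delta,1]$.

By (a), $S$ is the analytic semigroup generated by $A$, and it is strongly continuous on $X_0$ [10, §2.1]. Its integral kernel is $p$, and $P(\tau)=p(\tau,\cdot,0)$.

### A prescribed boundary

**Lemma 4.** Let $s>0$ be Lipschitz and nondecreasing on $[t_0,t_1]$. Let $h$ be bounded, and let $u_0\in C[0,s(t_0)]$ vanish at $s(t_0)$. There is a unique caloric $u$ on $Q_s$ with flux $h$, initial value $u_0$, and $u(s(t),t)=0$. In the variables
$$\tau=\int_{t_0}^ts^{-\beta}\in[0,\tau_1],\qquad v(y,\tau)=u(s(t)y,t),\qquad a=s^\alpha\dot s,\qquad\eta=s^\alpha h,$$
and with $v_0=v(\cdot,0)$, it satisfies $v\in C([0,\tau_1];X)\cap C((0,\tau_1];Y)$ and
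$$v=S(\cdot)v_0+S*(a\Theta v)+P*\eta,\tag{13}$$
$$\|v(\tau)\|_Y\le C\tau^{\theta-1}\big(\|v_0\|_X+\|\eta\|_\infty\big).\tag{14}$$
The constant depends only on $\alpha$ and on upper bounds for $\tau_1$ and $\|a\|_\infty$.

*Proof.* Uniqueness follows from Lemma 1.

Solve (13) by its Neumann series. The $n$th term is continuous in $Y$ for $\tau>0$ and has norm at most $C^{n+1}k_{(n+1)\theta}(\tau)(\|v_0\|_X+\|\eta\|_\infty)$. So the series converges and (14) holds. Both convolutions in (13) are $O(\tau^\theta)$ in $X$, so $v(\tau)\to v_0$ in $X$ as $\tau\to0$.

It remains to check (2). Extend $a\Theta v$ and $\eta$ by zero beyond $\tau_1$, take Laplace transforms in (13), and use (11). We find that $V=I^\beta v$ is absolutely continuous with values in $X$, and
$$V_\tau=v-v(0,\tau)+\eta k_\beta+aI^\beta\Theta v.$$
The formula $V(y)=y^\beta\int_0^1k_\beta(1-r)v(ry)\,dr$ shows that $I^\beta\Theta v=(\Theta-\beta)V$. Also $V_y=I^\alpha v$ is jointly continuous, so the chain rule applies to $I^\beta u(x,t)=s^\beta V(x/s,\tau)$. It gives
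$$\partial_tI^\beta u=V_\tau-a(\Theta-\beta)V=u-u(0,t)+hk_\beta(x).\qquad∎$$

For $s\equiv L$, put $p_L(t,x,y)=L^{-1}p(t/L^\beta,x/L,y/L)$. The solution is then
$$\int_0^Lp_L(t-t_0,x,y)u_0(y)\,dy+\int_{t_0}^tp_L(t-r,x,0)h(r)\,dr.\tag{15}$$
Lemma 1 with $h=0$, together with the continuity of $p_L$, gives
$$p_L\ge0,\qquad\int_0^Lp_L(t,x,y)\,dx\le1.\tag{16}$$

## 4. Existence and uniqueness

This section proves Theorem A except for part 3, which is proved in §5.

### 4.1. Estimates for an arbitrary solution

Let $(u,s)$ be a solution and fix $L\ge m(T)$, so that $s\le L$. By Lemma 1, for $t\ge t_0>0$ the function $u$ is bounded above by (15) with $u_0=u(\cdot,t_0)$. Letting $t_0\to0$ gives
$$u\le\bar u:=\int p_L(t,x,y)\,d\mu(y)+\int_0^tp_L(t-r,x,0)h(r)\,dr\le N(t),\tag{17}$$
where $N=C_{L,T}(\|\mu\|k_\theta+k_\theta*h)$. The function $N$ is integrable on $(0,T)$ and bounded on each $[\varepsilon,T]$. By (3),
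$$s(t)\ge\frac{m(t)}{1+N(t)}.$$

Fix $\varepsilon>0$. For $\varepsilon/2\le t\le\varepsilon$, compare $u$ in the same way with the solution on the fixed interval $[0,s(\varepsilon)]$ that starts from $u(\cdot,\varepsilon/2)$. By (14) and (9), $u(x,\varepsilon)\le C(s(\varepsilon)-x)$. Lemma 2 and (3) now give
$$0\le u(\cdot,t)\le M\psi_{s(t)},\qquad0\le\dot s\le M\qquad(\varepsilon\le t\le T).\tag{18}$$
Here $M$ depends only on $\alpha,\varepsilon,T,L$, an upper bound for $h$ on $[\varepsilon/4,T]$, and a positive lower bound for $m(\varepsilon)$.

In particular, **Lemma 4 applies to every solution, starting from any $t_0>0$.**

### 4.2. The Stefan condition

By Lemma 4, (7) and (9), the functions $xu_x$ and $x^\alpha D^\alpha u$ are continuous on $Q_s$ for $t>0$. Applying $\partial_xI^{1-\alpha}$ to (2) gives
$$\int_0^x\big[u(y,t_2)-u(y,t_1)\big]dy=\int_{t_1}^{t_2}\big[D^\alpha u(x,t)+h(t)\big]dt,\qquad0<x\le s(t_1).\tag{19}$$
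Let $\mathcal V(x,t)=\int_x^{s(t)}(1+u)\,dy$ for $x\le s(t)$, and $\mathcal V=0$ otherwise. By (3) and (19),
$$\mathcal V(x,t_2)-\mathcal V(x,t_1)=-\int_{t_1}^{t_2}\mathbf 1_{\{x\le s(t)\}}D^\alpha u(x,t)\,dt.\tag{20}$$

Take $x=s(t_1)$, divide by $t_2-t_1$, and let $t_2\downarrow t_1$. The right derivative of $s$ equals the continuous function $-D^\alpha u(s(t),t)$. So $s\in C^1(0,T]$ and the Stefan condition holds. In the variables of Lemma 4,
$$a=q(v),\qquad s_\tau=as,\qquad t_\tau=s^\beta.\tag{21}$$

Integrating (20) in $x$ gives a moment bound that we use below:
$$\frac d{dt}\Big(\frac{s^2}2+\int xu\,dx\Big)=-I^{1-\alpha}\big(u-u(0,t)\big)(s(t))\le k_{2-\alpha}(L)N(t).\tag{22}$$

Suppose $\dot s(t_1)=0$. Then $u(\cdot,t_1)=0$ by (7). For $0<t_0<t_1$, comparison on $[0,s(t_0)]\times[t_0,t_1]$ gives
$$0\le\int p_{s(t_0)}(t_1-t_0,x,y)\,u(y,t_0)\,dy\le u(x,t_1)=0.$$
Each $S(\tau)$ is injective on $X_0$, because an analytic orbit that vanishes from some time on vanishes identically. Hence $u(\cdot,t_0)=0$ for all $t_0\in(0,t_1]$. Then $s(t_1)=b$ by the Stefan condition, and $m(t_1)=b$ by (3). This proves part 1.

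### 4.3. Contraction and uniqueness

For two solutions put $z=u_1-u_2$, $d=s_1-s_2$, $g=h_1-h_2$, $\sigma=\min(s_1,s_2)$, and
$$\Phi_\pm(t)=\int z^\pm(x,t)\,dx+d^\pm(t)-\int_0^tg^\pm.$$
These functions are continuous for $t>0$, and $\Phi_+-\Phi_-$ is constant by (3).

On an interval where $d<0$, we have $z\le0$ for $x\ge\sigma(t)$, so $\Phi_+$ is nonincreasing by Lemma 1. On an interval where $d>0$, the same holds for $\Phi_-$, and therefore for $\Phi_+$.

Now suppose $d(t)=0$. Let $t'>t$ and $\delta=\max_{[t,t']}|d|$. By (18), $|z|\le C\delta$ on $\{x\ge\sigma\}$ during $[t,t']$. Lemma 1 applied to $z-C\delta$ gives
$$\Phi_+(t')\le\Phi_+(t)+C'\delta.$$
If also $\dot d(t)=0$, then $\delta=o(t'-t)$.

So the upper right Dini derivative of $\Phi_+$ is nonpositive except possibly at simple zeros of $d$. These zeros are isolated, hence countable. Since $\Phi_+$ is continuous, it is nonincreasing on $(0,T]$.

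It remains to let $t\to0$. Use the same $L$ for both solutions in (17). By (16), (17) and (3),
$$\|\bar u_i(t)-u_i(t)\|_{L^1}\le\|\mu_i\|+\int_0^th_i-\int u_i\,dx=s_i(t)-b_i\longrightarrow0.$$
Also, (16) gives $\int(\bar u_1-\bar u_2)^+dx\le\|(\mu_1-\mu_2)^+\|+\int_0^tg^+$. Hence
$$\Phi_+(0^+)\le\|(\mu_1-\mu_2)^+\|+(b_1-b_2)^+.$$
This proves (4), and uniqueness follows.

### 4.4. Existence

*Regular data.* Suppose $b>0$, $0\le h\le M$, and $\mu=u_0\,dx$ with $u_0$ continuous and $0\le u_0\le M\psi_b$. Let $\mathcal S\subset C[0,T]$ be the compact convex set of nondecreasing $M$-Lipschitz functions with $s(0)=b$.

For $s\in\mathcal S$, let $u^s$ be given by Lemma 4, and set
$$\mathcal Ts(t)=m(t)-\int u^s(x,t)\,dx.$$
Lemma 2 shows that $\mathcal T$ maps $\mathcal S$ into itself. It also gives
$$|u^{s_1}-u^{s_2}|\le Mk_\alpha(b)\|s_1-s_2\|_\infty\quad\text{for }x\ge\min(s_1,s_2).$$
By Lemma 1 this bound holds for all $x$, so $\mathcal T$ is continuous. Schauder's theorem gives a fixed point, which is a solution.

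*General data.* Put $b_n=b+1/n$ and $h_n=\min(h,n)$. Choose continuous $u_{0,n}\ge0$, compactly supported in $[0,b_n)$, of mass $\|\mu\|$, and converging weakly to $\mu$. These data are regular. Let $(u_n,s_n)$ be the corresponding solutions.

With $L=m(T)+1$, the estimates of §4.1 hold uniformly for large $n$. So does (14), starting from any fixed $t_0>0$. The kernel $p$ is continuous for $\tau>0$ and is $O(\tau^{\theta-1})$. Hence (13) shows that the $v_n$ are equicontinuous in $(y,\tau)$ away from $\tau=0$.

Along a subsequence, therefore, $s_n\to s$ and $u_n\to u$ uniformly for $t\ge\varepsilon$, for every $\varepsilon>0$. The limit has all the properties of a solution except possibly the initial conditions, which we now check.

Let $s_0=s(0^+)\ge b$. Let $\tilde\mu$ be any weak limit point of $u(\cdot,t)\,dx$ as $t\to0$; it is supported in $[0,s_0]$. By (2) and (17),
$$|I^\beta u_n(x,t)-I^\beta u_{0,n}(x)|\le C\int_0^t(N+h)\qquad(0\le x\le b).$$
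Let $n\to\infty$ and then $t\to0$. Since $k_\beta$ is continuous, $I^\beta\tilde\mu=I^\beta\mu$ on $[0,b]$. Thus $\tilde\mu=\mu$ on $[0,b)$.

The same limits in (3) and in the integrated form of (22) give
$$s_0+\|\tilde\mu\|=b+\|\mu\|,\qquad\frac{s_0^2}2+\int x\,d\tilde\mu\le\frac{b^2}2+\int x\,d\mu.$$
Subtracting $b$ times the equality from the inequality yields
$$\tfrac12(s_0-b)^2+\int(x-b)^+\,d\tilde\mu\le0.$$
So $s_0=b$. Equality of the total masses then gives $\tilde\mu(\{b\})=\mu(\{b\})$, and hence $\tilde\mu=\mu$. ∎

## 5. Regularity

### Two lemmas on convolutions

In both lemmas, $K$ is a kernel of gain $\nu$ with values in $\mathcal L(X_1,X_2)$, where $X_1,X_2$ are complex Banach spaces. Also $f\in L^1(0,\tau_1;X_1)$, and $J\subset(0,\tau_1)$ is an open interval. The first lemma is a local form of a standard multiplier theorem [14].

**Lemma 5.** If $f\in\Lambda^\rho(J)$ with $\rho\ge0$, then $K*f\in\Lambda^{\rho'}(J)$ for every noninteger $\rho'\in(0,\rho+\nu]$.

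*Proof.* The part of $f$ supported away from a given point contributes a smooth function near that point. So we may assume that $f$ has compact support in $J$.

Extend $K$ by zero to $\tau<0$, and multiply $K$ and $f$ by $e^{-\omega\tau}$ with $\omega$ large. By Cauchy's estimates, the Fourier transform of the new kernel satisfies
$$\|\partial_\xi^j\hat K(\omega+i\xi)\|\le C_j(1+|\xi|)^{-\nu-j}.$$
Its Littlewood–Paley piece at frequency $2^n$ therefore has $L^1$ norm $O(2^{-n\nu})$. The corresponding piece of $f$ has sup norm $O(2^{-n\rho})$. So the pieces of the convolution have sup norm $O(2^{-n(\rho+\nu)})$. The Littlewood–Paley characterization of Hölder spaces gives the claim. ∎

**Lemma 6.** Let $U:J\to X_2$ be continuous and satisfy $U=g+K*f$ on $J$, where $g$ is analytic on $J$. Suppose $f(\tau)=\mathcal N(\tau,U(\tau))$ on $J$, where $\mathcal N$ is holomorphic near the graph of $U$. Then $U$ is analytic on $J$. In particular, $K*f$ is analytic wherever $f$ is.

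*Proof.* We may assume $\nu\le1$. Fix $\tau_*\in J$ and put $U_*=U(\tau_*)$. Choose $r>0$ so that $\mathcal N$ is bounded and Lipschitz for $|\tau-\tau_*|\le r$ and $\|U-U_*\|\le r$. For small $\varepsilon>0$ let $\tau_0=\tau_*-\varepsilon$ and
$$\Omega=\big\{\tau_0+\zeta:\ 0<|\zeta|<2\varepsilon,\ |\arg\zeta|<\tfrac12(\phi-\pi/2)\big\}.$$
The function
$$g_\varepsilon(\tau)=g(\tau)+\int_0^{\tau_0}K(\tau-\xi)f(\xi)\,d\xi$$
is holomorphic on $\Omega$.

For small $\delta>\varepsilon$, the integral over $(\tau_*-\delta,\tau_0)$ is $O(\delta^\nu)$, because $|\tau-\xi|\ge\tau_0-\xi$. The integral over $(0,\tau_*-\delta)$ is continuous at $\tau_*$. Hence $\sup_\Omega\|g_\varepsilon-U_*\|\to0$ as $\varepsilon\to0$.

Consider the map
$$V\mapsto g_\varepsilon+\int_{\tau_0}^\tau K(\tau-\xi)\,\mathcal N(\xi,V(\xi))\,d\xi,$$
with integration along the segment. The integral term has size and Lipschitz constant $O(\varepsilon^\nu)$. For small $\varepsilon$, the map is therefore a contraction on the ball of radius $r$ about $U_*$, both among bounded holomorphic functions on $\Omega$ and among bounded continuous functions on $\Omega\cap\mathbb R$.

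The fixed point in the second space is $U$. So $U$ is the restriction of the holomorphic fixed point, and $\tau_*\in\Omega$. ∎

### Proof of Theorem B

The statements are local in time. We use (13) and (21), starting from a time $t_0>0$ before the interval considered, and keep the name $J$ for the corresponding $\tau$-interval. Write $F=a\Theta v$. Regularity of $v$ is measured in $Y$ and that of $F$ in $X$. The term $S(\tau)v_0$ is analytic in $Y$ for $\tau>0$.

*Part 1.* Suppose $v\in\Lambda^\rho$ with $0\le\rho\le\gamma$. This holds for $\rho=0$. By (21), $a,F\in\Lambda^\rho$, and $s,t\in\Lambda^{\rho+1}$ as functions of $\tau$. Hence $\eta=s^\alpha h(t)\in\Lambda^\rho$.

By (13) and Lemma 5, $v\in\Lambda^{\rho'}$ for all noninteger $\rho'\le\rho+\theta$. Finitely many repetitions give $v\in\Lambda^\gamma$, and one more gives
$$v\in\Lambda^{\gamma+\theta}(J;Y).\tag{23}$$
So $s$ and $t$ belong to $\Lambda^{1+\gamma+\theta}$ as functions of $\tau$. Since $t_\tau>0$, part 1 follows.

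*Part 2.* The hypothesis gives $a\in\Lambda^{\gamma+\theta}$. Applying $q$ to (13), we get
$$a-qS(\cdot)v_0=(qS)*F+(qP)*\eta.\tag{24}$$
We solve this equation for $\eta$. After enlarging $R$, Lemma 3 and (10) give
$$|q(\hat P)|\ge c|\lambda|^{-\theta},\qquad\|q\hat S\|\le C|\lambda|^{-(1-\alpha)-\alpha\theta}=C|\lambda|^{\theta-1}.$$
So $1/(\lambda q(\hat P))$ is the symbol of a kernel $K_1$ of gain $1-\theta$, and $q\hat S/q(\hat P)$ is the symbol of a kernel $K_2$ of gain $1-2\theta>0$. They satisfy $K_1*qP=1$ and $K_1*qS=1*K_2$.

Convolve (24) with $K_1$ and differentiate. Almost everywhere,
$$\eta=g_1-K_2*F,\qquad g_1:=\partial_\tau\big[K_1*(a-qS(\cdot)v_0)\big].\tag{25}$$
By Lemma 5 the bracket belongs to $\Lambda^{1+\gamma}$, so $g_1\in\Lambda^\gamma$.

Suppose $v,\eta\in\Lambda^\rho$ with $\rho<\gamma$. Then $F\in\Lambda^\rho$. By (13), (25) and Lemma 5, $v,\eta\in\Lambda^{\rho'}$ for every noninteger
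$$\rho'\le\min(\gamma,\ \rho+\theta,\ \rho+1-2\theta).$$
Starting from $\rho=0$, we reach $\eta\in\Lambda^\gamma$. Hence $h=s^{-\alpha}\eta\in\Lambda^\gamma$.

*Part 3.* Suppose $h$ is analytic. Equation (13) and the integrated form of (21) are a system for $U=(v,s,t)$ of the type in Lemma 6. Its kernels are $S,P,1,1$, and
$$\mathcal N(U)=\big(q(v)\Theta v,\ s^\alpha h(t),\ q(v)s,\ s^\beta\big).$$
So $v,s,t$ are analytic in $\tau$. Therefore $s$ and $u(0,\cdot)$ are analytic in $t$.

Conversely, suppose $s$ is analytic. Then $a$ is analytic, and so is $g_1$ by Lemma 6. By part 2, $\eta$ is continuous. Apply Lemma 6 to the system (13), (25) for $U=(v,\eta)$, with $\mathcal N(\tau,U)=(a(\tau)\Theta v,\eta)$. It shows that $\eta$, and hence $h$, is analytic.

To prove (5), call its right side $\tilde u$. Since $\beta>1$, the numbers $n!/\Gamma(n\beta+1)$ decay faster than any exponential. So the series converges locally uniformly for all values of $x^\beta$ and for complex $t$ near $J$. Termwise calculation shows that $\tilde u$ is caloric with flux $h$.

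The difference $w=u-\tilde u$ vanishes at $x=0$. By (2), $w=\partial_tI^\beta w$ on each rectangle $[0,s(t_1)]\times[t_1,t_2]$ with $t_1,t_2\in J$. For $\varphi\in C_c^\infty(t_1,t_2)$, iteration gives
$$\Big|\int w\varphi\,dt\Big|=\Big|I^{n\beta}\int w\varphi^{(n)}dt\Big|\le C\|\varphi^{(n)}\|_\infty\frac{x^{n\beta}}{\Gamma(n\beta+1)}.$$
The right side tends to zero if $\varphi$ is of Gevrey order strictly between $1$ and $\beta$. Such test functions are dense, so $w=0$. ∎

### Proof of Theorem A(3)

Continuity of $u_x$ was shown in §4.2. By (23) with $\gamma=0$, we have $F\in\Lambda^\theta$. Recall that $S$ has gain $1$ in $\mathcal L(X)$ and $P$ has gain $1+\theta$ in $C[\delta,1]$. Lemma 5 then gives $v\in\Lambda^{1+\theta}$ with values in $C[\delta,1]$, for every $\delta>0$.

Thus $u_t=s^{-\beta}(v_\tau-a\Theta v)$ is continuous for $0<x\le s(t)$. By (19),
$$D^\alpha u(x_2,t)-D^\alpha u(x_1,t)=\int_{x_1}^{x_2}u_t\,dx,$$
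so the equation holds pointwise.

Where $h$ is Lipschitz, (23) shows that $v$ is $C^1$ with values in $Y$. Then $u_t$ is continuous up to $x=0$, and (19) gives $D^\alpha u=-h+\int_0^xu_t\,dy$. ∎

## 6. Proof of Theorem C

Extend $h$ as a constant beyond $T$. Theorem B(1) gives $s\in C^{2,\theta}_{\rm loc}(0,T]$, so it remains to study $t\to0$.

Let $\bar h(t)=\max_{[0,t]}h$. The approximations in §4.4 now have zero initial temperature. Lemma 2 and passage to the limit give
$$u(\cdot,t)\le\bar h(t)\,\psi_{s(t)},\qquad\dot s(t)\le\bar h(t).\tag{26}$$
In particular $s\le Ct$, so $\tau=-\int_t^Ts^{-\beta}$ tends to $-\infty$ as $t\to0$. We have $a+\eta\le2s^\alpha\bar h$ and $\|v\|_X\le Cs^\alpha$. Applying (14) on $[\tau-1,\tau]$ gives $\|v\|_Y\le Cs^\alpha$.

**An equation on $(-\infty,\tau)$.** For small $c>0$, the function $e^{-c\tau}E_{\beta,1}(-cy^\beta)$ is positive on $[0,1]$ and caloric with zero flux. By Lemma 1, $S$ therefore decays exponentially on $X_0$. The semigroup law, which also gives $P(\tau+1)=S(\tau)P(1)$, then yields
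$$\|S(\tau)\|_{X\to Y}+\|P(\tau)\|_Y\le C\tau^{\theta-1}e^{-c'\tau}\qquad(\tau>0)$$
for some $c'>0$. We may thus send the starting time in (13) to $-\infty$:
$$v(\tau)=\int_0^\infty\Big[P(\xi)\,\eta(\tau-\xi)+S(\xi)\big(q(v)\Theta v\big)(\tau-\xi)\Big]d\xi.\tag{27}$$
The same argument for the stationary solution $\psi_1$ on the fixed interval $[0,1]$ gives $\int_0^\infty P=\psi_1$. Note that $q(\psi_1)=1$.

Let $[f]$ denote the Lipschitz constant of $f$ on $(-\infty,\tau]$. Since $s$ and $\bar h$ are nondecreasing, the bounds above at time $\tau$ also hold at all earlier times. By (21),
$$\eta_\tau=\alpha a\eta+s^{1+2\alpha}h'(t),\qquad\ddot s=s^{-1-2\alpha}(a_\tau-\alpha a^2).\tag{28}$$

Let $\Delta_\delta=\sup_{\xi\le\tau}\|v(\xi)-v(\xi-\delta)\|_Y$, which is finite. Taking differences in (27) gives
$$\Delta_\delta\le C\delta[\eta]+Cs^\alpha\Delta_\delta.$$
For small $t$ the last term can be absorbed. With (28), we obtain
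$$[a]+[v]\le C[\eta]\le C\big(s^{2\alpha}\bar h^2+s^{1+2\alpha}\big).\tag{29}$$

**The case $h(0)=0$.** By (3) and (26),
$$h(t)^2=2\int_0^thh'\le Cm(t)\le Cs(t).$$
So $\bar h^2\le Cs$, and (28) and (29) show that $\ddot s$ is bounded. By (26), $\dot s\to0$ and $\int u\,dx=o(t^\beta)$. Thus $s\in C^{1,1}[0,T]$ and (6) holds.

**The case $h(0)>0$.** By (27), the function $w=v-\eta\psi_1$ satisfies
$$w(\tau)=\int_0^\infty\Big[P(\xi)\big(\eta(\tau-\xi)-\eta(\tau)\big)+S(\xi)(a\Theta v)(\tau-\xi)\Big]d\xi.$$
By (29),
$$\|w\|_Y\le Cs^{2\alpha},\qquad[a\eta]+[a\Theta v]\le Cs^{3\alpha}.$$
Since $s^{1+2\alpha}\le s^{3\alpha}$ for small $t$, (28) gives
$$|\eta_\tau(\tau-\xi)-\eta_\tau(\tau)|\le C(1+\xi)s^{3\alpha}$$
almost everywhere. Hence $[w]\le Cs^{3\alpha}$.

Now $a=\eta+q(w)$. So $\dot s=h+O(s^\alpha)$ and $s\sim h(0)t$. Moreover,
$$a_\tau-\alpha a^2=-\alpha a\,q(w)+s^{1+2\alpha}h'+\partial_\tau q(w)=O(s^{3\alpha}).$$
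By (28), $|\ddot s|\le Ct^{\alpha-1}$. Thus $s\in C^{1,\alpha}[0,T]$ and $\dot s(0)=h(0)$.

Since $\int_0^1\psi_1=\alpha/\Gamma(2+\alpha)$, we also have
$$\int u\,dx=s\int_0^1v\,dy=\frac{\alpha}{\Gamma(2+\alpha)}\,h\,s^{1+\alpha}+O(s^{1+2\alpha}).$$
With (3), this proves (6).

**Optimality.** If $h$ is a positive constant, (6) shows that $s\notin C^{1,\alpha'}[0,T]$ for any $\alpha'>\alpha$. If $h$ is Lipschitz with a corner at $t_*\in(0,T)$, Theorem B(2) shows that $s$ is not $C^{2,\theta'}$ near $t_*$ for any $\theta'>\theta$. ∎
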